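# Harris bound at the disorder-softened transition of the random-bond Blume–Capel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that bond disorder turns the first-order transition of the square-lattice Blume–Capel model into a critical point with $\nu=1$. We prove that the correlation length does diverge, and that $\nu$ cannot be smaller than this Ising value. The proof covers the entire transition line and every strength and concentration of bimodal ferromagnetic disorder. At the transition, averaged spin and disorder correlations cannot decay faster than a power law. At a distance $t$ from it, the true correlation length and the inverse interface tension are at least $t^{-1/2+o(1)}$. Along a sequence $t\to0$ they are at least of order $t^{-1}[\ln(1/t)]^{-1/2}$, within one power of the logarithm of the prediction for the random Ising model.

---

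Frozen impurities can change both the exponents and the order of a phase transition. For continuous transitions in $D$ dimensions, the argument of Harris [1] suggests that $\nu\ge 2/D$ once disorder is present. Chayes *et al.* [2] proved this for a length defined by finite-size scaling and, for Ising ferromagnets, also for the true correlation length. The two-dimensional Ising model is marginal. Field theory predicts $\xi\sim t^{-1}[\ln(1/t)]^{1/2}$ [3], and conformal invariance of interfaces has recently been proved for weak disorder [4].

Much less is known when the pure transition is of first order. Finite-size lengths diverge at such transitions too, so the general bound of Ref. [2] says nothing about the decay of correlations. In two dimensions, disorder removes the jump of the density to which it couples [5,6]. Quantitative forms of this theorem bound the influence of the boundary by inverse powers of $\ln\ln L$ in general [7], and of $\ln L$ for the Potts model [8]. They do not give a divergent correlation length. Criticality has been established at self-dual points, such as those of certain random-bond Potts models [9].

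The Blume–Capel model [10] has a first-order line [11] and no self-duality, and the evidence on its disordered version is numerical. Malakis *et al.* [12] reported $\nu=1.30(6)$ in the ex-first-order regime. Fytas *et al.* [13] studied one temperature in this regime at one disorder strength, and found a divergent correlation length with Ising exponents, including $\nu=1.01(27)$. Random crystal fields gave similar results [14]. Here we prove the divergence, with power-law rates and the bound $\nu\geq1$, along the whole transition line. We do not prove the opposite bound on $\nu$, so the full identification with the Ising class remains numerical.

We consider spins $\sigma_x\in\{-1,0,1\}$ on $\mathbb Z^2$ with

$$
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y+\Delta\sum_x\sigma_x^2 . \tag{1}
$$

The couplings are independent, equal to $J_1$ with probability $p\in(0,1)$ and to $J_2$ otherwise, where $J_1>J_2>0$. Square brackets $[\,\cdot\,]$ around a thermal quantity denote the disorder average. Superscripts $0$ and $+$ indicate that the exterior spins are set to $0$ or $+1$.

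Let $m=[\langle\sigma_0\rangle^+]$ and $\Delta_c=\sup\{\Delta:m>0\}$. We fix any $T=1/\beta>0$ at which there is a transition, meaning that $\Delta_c$ is finite. By monotonicity this includes every $T$ at which the pure model with coupling $J_2$ has one.

On the paramagnetic (P) and ferromagnetic (F) sides we study the infinite-volume correlations

$$
G_{\rm P}(x)=[\langle\sigma_0\sigma_x\rangle^0],\qquad G_{\rm F}(x)=[\langle\mu_a\mu_{a+x}\rangle^+]. \tag{2}
$$

Here $\langle\mu_a\mu_b\rangle$ is the factor by which the partition function changes when the couplings across a dual line from $a$ to $b$ are reversed. For $t>0$ set

$$
\frac1{\xi(t)}=-\lim_{n\to\infty}\frac1n\ln G(ne_1), \tag{3}
$$

evaluated at $\Delta_c+t$ for P and at $\Delta_c-t$ for F, with $\xi=\infty$ allowed. Thus $\xi_{\rm P}$ is the true correlation length, and $1/\xi_{\rm F}$ is the interface tension of the averaged Boltzmann weight.

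**Theorem.** *On each of the sides P and F:*

*(i) At $\Delta=\Delta_c$, $\ \sum_xG(x)\ln^2(2+|x|)=\infty$.*

*(ii) For every $\eta>0$, $\ \xi(t)\ge t^{-1/2+\eta}$ for all sufficiently small $t$.*

*(iii) $\ \limsup_{t\downarrow0}\,t\sqrt{\ln(1/t)}\;\xi(t)>0$.*

In particular, if $\xi=t^{-\nu+o(1)}$, then $\nu\ge1$.

The proof compares the surface cost of screening a boundary condition with the volume response to a change of $\Delta$. This strategy comes from the random-field Ising model [15]. The new difficulty is that boundary information also travels through large clusters, without producing any local response. We show that this effect is harmless if large clusters are rare, and then that they cannot be rare.

Throughout, $|x|$ is the maximum norm and $B_L=\{x\in\mathbb Z^2:|x|\le L\}$. Constants $c,C>0$ depend only on $T,p,J_1,J_2$ and are uniform for $|\Delta-\Delta_c|\le1$.

We use the dilute random-cluster representation [16]. Put $n_x=\sigma_x^2$, and open each edge with $\sigma_x\sigma_y=1$ with probability $1-e^{-2\beta J_{xy}}$. In a finite set $V$, the occupations $n$ and the edge variables $\omega$ have weight

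$$
2^{\,k(n,\omega)}\prod_xe^{-\beta\Delta n_x}\prod_{\langle xy\rangle}e^{-\beta J_{xy}n_xn_y}\left(e^{2\beta J_{xy}}-1\right)^{\omega_{xy}} . \tag{4}
$$

Open edges must have occupied ends, and $k$ counts finite clusters of occupied sites. We write $\phi^0_V$ for the measure with vacant exterior and $\phi^+_V$ for the one with occupied, fully open exterior. Given $n$, the edges follow the FK–Ising measure, whose standard comparison inequalities [17] we use freely.

Condition on everything except $n_x$ and the four edges at $x$. The occupied neighbors of $x$ fall into blocks $i$ according to their connections avoiding $x$. Summing over the signs of the blocks gives the odds of $n_x=1$ as

$$
2e^{-\beta\Delta}\prod_i\cosh\Big(\beta\sum_{y\in i}J_{xy}\Big). \tag{5}
$$

This expression is bounded above and below. It increases by a factor of at least $1+c$ when a neighbor is occupied or two blocks merge.

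The odds given only the other occupations are the FK–Ising average of (5), taken with $x$ removed. They therefore increase with those occupations, the couplings and the boundary condition, and decrease with $\Delta$. By Holley's criterion the law of $n$ satisfies the FKG lattice condition. Hence the law of $(n,\omega)$ is positively associated and monotone in the same parameters. By Harris's inequality, its disorder average is positively associated too. In particular, we have:

**(M)** Given everything outside a set $W$, the law inside lies between $\phi^0_W$ and $\phi^+_W$.

In an ordered coupling of $\phi^0_V$ and $\phi^+_V$, call a site or edge with unequal values a *disagreement*. The neighbors and blocks at $x$ determine the conditional law of each edge $e\ni x$. Whenever they differ in the two configurations, (5) differs by a definite factor. Therefore

$$
\phi^+_V(\omega_e)-\phi^0_V(\omega_e)\le C\left(\phi^+_V(n_x)-\phi^0_V(n_x)\right),\qquad x\in e\cap V. \tag{6}
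$$

Both sides of the transition can be treated together with the following dictionary.

| | P | F |
|---|---|---|
| lattice | $\mathbb Z^2$ | dual lattice |
| active path | uses only open edges | crosses only closed edges |
| blocking edge | closed | open |
| $\phi^{\rm lo},\ \phi^{\rm hi}$ | $\phi^0,\ \phi^+$ | $\phi^+,\ \phi^0$ |
| $\Delta$ | $\Delta_c-u$ | $\Delta_c+u$ |

From now on, clusters are the components formed by active paths. Increasing $u$ favors such paths, and $\xi(t)$ is evaluated at $u=-t$. We need one further Markov property.

**(S)** Explore all clusters that meet the exterior of a square contained in $W$. Given the outcome, the unexplored part is dominated by $\phi^{\rm lo}_W$ in the order that favors active paths.

For P, all edges leaving the unexplored set are closed. By (4), its law is then the free one with a raised crystal field at its boundary. For F, the unexplored part is enclosed by open circuits. Its law coincides with that under $\phi_W^+$ conditioned on these circuits being open, and (S) follows from FKG.

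For $x\neq0$, $G(x)$ is the increasing limit in $V$ of the averaged $\phi_V^{\rm lo}$-probability that two points at displacement $x$ lie in one cluster. For F this holds because reversing the couplings removes from (4) exactly the configurations with an open circuit separating the two points. Positive association gives $G(x+y)\ge G(x)G(y)$, so the limit (3) exists. Reflection symmetry then gives $G(x)\le e^{-|x|/\xi}$.

Our main tool is the probability of a long path under the *unfavorable* boundary condition. With $s=2^k$, define

$$
g_k(u)=\Big[\phi^{\rm lo}_{B_{4s}}\big(\text{an active path of diameter}\ge s\text{ lies in }\{|x|\le3s\}\big)\Big].
$$

Such a path meets $s+1$ consecutive rows or columns. It thus contains at least $s^2/16$ pairs of points at distance at least $s/2$. Taking expectations,

$$
g_k\le C\sum_{s/2\le|x|\le6s}G(x)\le Cs^2e^{-s/(2\xi)} . \tag{7}
$$

We first show that disorder limits how fast $g_k$ can vary. This is the only step that fails for the pure model. It is the argument of Ref. [2], with an added comparison between $\Delta$ and $p$.

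**Lemma 1.** *For $|u|\le1$,*

$$
\Big|\frac{d}{du}\sqrt{\ln(1/g_k)}\Big|\le C2^k,\qquad \Big|\frac{d}{du}\sqrt{g_k}\Big|\le C2^k. \tag{8}
$$

*Proof.* Let $\mathcal E$ be an increasing event of $\omega$, and let $e=xy$ be an edge inside the box. Fix all other couplings. For $J_e=J_i$, let $\phi_i$ be the measure, $\pi_i$ the law of $n$, and $a_i(n)=\phi_i(\mathcal E\,|\,n)$. Both $a_i$ are increasing, and $a_1\ge a_2$. With $b=\beta(J_1-J_2)$,

$$
\pi_1\propto\pi_2F_0F_1,\qquad F_0=(\cosh b)^{n_xn_y},\qquad F_1=1+\tanh b\;\langle\sigma_x\sigma_y\rangle_{n,\,J_e=J_2}.
$$

The factor $F_1$ is increasing in $n$, and both $\pi_2$ and $\pi_2F_0$ satisfy the lattice condition. Hence, after normalization, $\pi_1$ dominates $\pi_2F_0$, and $\pi_1/F_0$ dominates $\pi_2$. For $i=1$ and for $i=2$ we obtain

$$
\phi_1(\mathcal E)-\phi_2(\mathcal E)\ge\pi_1(a_i)-\pi_2(a_i)\ge c\,{\rm Cov}_{\pi_i}(a_i,n_xn_y)\ge c\,{\rm Cov}_{\pi_i}(a_i,n_x).
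$$

The last step uses $\pi_i(n_xn_y=1)\ge c$ and $\pi_i(a_i\,|\,n_xn_y=1)\ge\pi_i(a_i\,|\,n_x=1)$.

Now $-\partial_\Delta\phi(\mathcal E)=\beta\sum_x{\rm Cov}(1_{\mathcal E},n_x)$. Choose one edge for each $x$, sum, average, and apply Russo's formula to the couplings. This gives $|\partial_ug_k|\le C|\partial_pg_k|$, with the second derivative taken at fixed $\Delta$. For F one applies this to the complementary event.

Write $g_k=[f]$ with $0\le f\le1$, and let $X=\sum_e(1_{J_e=J_1}-p)$, a sum of $N\le C4^k$ terms. Then $p(1-p)\partial_pg_k=[fX]$. The inequalities of Jensen and Hoeffding give, for every real $\lambda$,

$$
\lambda[fX]/g_k\le\lambda^2N/8+\ln(1/g_k).
$$

Optimizing over $\lambda$ yields $|\partial_ug_k|\le C2^kg_k\sqrt{\ln(1/g_k)}$, which implies both bounds. ∎

Under the *favorable* boundary condition, long paths are present at $u=0$. There is an absolute constant $\delta_0>0$ such that, for $u\ge0$ and $L\geq 8$,

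$$
q(L):=\Big[\phi^{\rm hi}_{B_{2L}}\big(\text{an active path of diameter}\ge L/2\text{ lies in }\{|x|\le L\}\big)\Big]\ge\delta_0 . \tag{9}
$$

Indeed, by (M) and the independence of the couplings, translates of this event in well-separated boxes are dominated by independent events of probability $q(L)$. If $q(L)<\delta_0$, a Peierls estimate gives exponential decay of the averaged probability of long active paths. This implies $m=0$ for P and $m>0$ for F. As $q(L)$ is continuous in $\Delta$, a failure of (9) at $u=0$ would give this conclusion on both sides of $\Delta_c$, which is impossible. Monotonicity extends (9) to $u>0$.

We next show that rare large clusters do not provide effective shortcuts. Fix a power of two $r\ge2$ and an integer $L\ge8r$, and set

$$
\kappa=\frac1{4r},\qquad V=B_{32L},\qquad S(r,L,u)=\sum_{r\le2^k\le128L}\sqrt{g_k(u)} .
$$

Let $\mathcal N$ be the event that every self-avoiding walk in $\{|x|\le32L\}$ of diameter at least $L$ meets at least $\kappa L$ blocking edges. The square root in the next estimate is familiar from greedy lattice animals and Boolean first-passage percolation [18].

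**Lemma 2.** $\ [\phi^{\rm lo}_V(\mathcal N^c)]\le C\,S(r,L,u)$.

*Proof.* For $s=2^k\ge r$, call $z\in\mathbb Z^2$ *$k$-bad* if some cluster with diameter in $[s,2s)$ comes within distance $s$ of $sz$. This cluster lies in the square $Q_{k,z}=\{|x-sz|\le3s\}$. All clusters have diameter below $128L$.

Condition on everything outside $W=sz+B_{4s}$ and apply (S). The conditional probability that $z$ is $k$-bad is at most the $\phi_W^{\rm lo}$-probability appearing in $g_k$. This also holds if $W\not\subset V$, since freezing the sites outside $V$ only suppresses active paths. Consequently, $h$ distinct points in one residue class modulo $10$ are all $k$-bad with averaged probability at most $g_k^h$.

Define

$$
Y_k=\max\frac{h}{1+\sum_{i=1}^h|z_i-z_{i-1}|},
$$

where $z_0=0$ and the maximum runs over sequences of distinct $k$-bad points $z_1,\dots,z_h$. Set $Y_k=0$ if there are none. Then $Y_k\le1$, and $Y_k$ is at most the sum of the analogous maxima $Y$ for the $100$ residue classes.

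For $y\le1$, the number of sequences with $\sum|z_i-z_{i-1}|\le h/y$ is at most

$$
e^h\Big(\sum_ze^{-y|z|}\Big)^h\le(C/y^2)^h .
$$

Summing over $h$ gives ${\rm Prob}(Y>y)\le\min(1,Cg_k/y^2)$. Hence $Y_k$ has mean at most $C\sqrt{g_k}$, and $\sum_kY_k\le1/500$ except with probability $CS$. We show that this inequality implies $\mathcal N$.

Take a walk whose ends are at distance at least $L$ and which meets $b$ blocking edges. It visits a chain of $b+1$ clusters. Replace each cluster of diameter at least $r$ by a corresponding square $Q_{k,z}$, and erase loops in the chain. This leaves at most $b+1$ distinct sets, with consecutive ones within distance $1$.

Let $\ell\ge L$ be the sum of $({\rm diameter}+1)$ over these sets. The centers of the squares of scale $k$ lie on a tour from the origin of length at most $32L+\ell\le33\ell$. Their number is therefore at most $34\ell\,2^{-k}Y_k$. All squares together contribute at most $7\cdot34\,\ell\sum_kY_k\le\ell/2$ to $\ell$. Each remaining set contributes at most $r$. Thus $r(b+1)\ge L/2$, and $b\ge\kappa L$. ∎

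We now turn to the cost of screening the boundary. Let $A$ be the event that no active path joins $\{|x|\le17L\}$ to $\{|x|\ge18L\}$, so that $\mathcal N\subset A$. Let $R$ be either of the rings

$$
\{21L\le|x|\le23L\},\qquad\{27L\le|x|\le29L\},
$$

and put $D_R=\sum_{x\in R}\big(\phi^+_V(n_x)-\phi^0_V(n_x)\big)$.

**Lemma 3.** *For fixed couplings with $\phi^{\rm lo}_V(\mathcal N)\ge3/4$,*

$$
-\ln\phi^{\rm hi}_V(A)\le\ln2+\frac{CD_R}{\kappa L}. \tag{10}
$$

*Proof.* We construct an ordered coupling of $\phi_V^0$ and $\phi_V^+$ by exploration, as in Ref. [19]. At each step we reveal one site in both configurations, together with its edges to previously revealed sites. The two conditional laws of the remainder are again of the form (4), with ordered boundary conditions, so the coupling can be continued.

Changing one revealed edge alters the weights of the remainder by bounded factors. The same holds for changing one revealed site whose revealed edges are closed, after summing over its unrevealed edges. As long as no site of $B_{19L}$ is revealed, each such *elementary change* thus multiplies the conditional probability of $A$ by a factor in $[1/C,C]$.

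Let $d$ be the least number of blocking edges, in the lo configuration, on a walk from the exterior of the outer square of $R$. Stage $j=0,1,\dots$ explores $H_j=\{d\le j\}$.

For P, we reveal $H_j$ and its outer neighbors $\partial H_j$. The edges between these sets are closed in the lo configuration. Let $K_j$ count disagreements at the sites of $\partial H_j$ and at their revealed edges. Removing these disagreements from the hi configuration disconnects $\partial H_j$ from $H_j$ and makes the two boundary conditions equal. The sets $\partial H_j$ are disjoint, since $d=j+1$ on them.

For F, $H_j$ is a set of faces, which we explore by revealing their corners. The component of its complement around the origin is bounded by a circuit $\gamma_j$ that is open in the lo configuration. We reveal all remaining sites outside $\gamma_j$, and let $K_j$ count disagreeing edges on $\gamma_j$. Opening these edges and occupying their ends makes the boundary conditions equal. The circuits $\gamma_j$ are edge-disjoint.

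In both cases, at most $3K_j$ elementary changes suffice. On $\mathcal N$, the stages $j\le\lceil\kappa L\rceil-2$ do not get past $R$, and there are at least $\kappa L/2$ of them. For these stages $\sum_jK_j\le2Z$, where $Z$ counts disagreements at sites of $R$ and at edges touching $R$. By (6), the mean $\bar Z$ of $Z$ is at most $CD_R$.

Stop at the first stage with $K_j\le16\bar Z/(\kappa L)$, provided that no site of $B_{19L}$ has been revealed. On $\mathcal N\cap\{Z\le4\bar Z\}$, which has probability at least $1/2$, we do stop and the lo configuration lies in $A$. Comparing the two conditional probabilities of $A$ at the stopping stage gives $\phi_V^{\rm hi}(A)\ge\frac12e^{-C\bar Z/(\kappa L)}$. ∎

This cost controls the volume response. Define

$$
D(L,u)=\sum_{x\in B_L}\big(\phi^+_{B_{2L}}(n_x)-\phi^0_{B_{2L}}(n_x)\big).
$$

Differentiating (4) and using FKG gives

$$
-\partial_u\ln\phi_V^{\rm hi}(A)=\beta\sum_{x\in V}\big|\phi_V^{\rm hi}(n_x|A)-\phi_V^{\rm hi}(n_x)\big| .
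$$

On $A$, the clusters of $\{|x|\ge18L\}$ do not reach $B_{16L}$. By (S), the terms with $x\in B_{16L}$ sum to at least $D(16L,u)$. Since $\ln\phi_V^{\rm hi}(A)\le0$ at $u=0$, we find

$$
\beta\int_0^uD(16L,v)\,dv\le-\ln\phi^{\rm hi}_V(A)\big|_u\qquad(u\ge0). \tag{11}
$$

Together, (10) and (11) relate the disagreements on two successive scales. Iterating this relation gives the central estimate.

**Proposition.** *For every $a>0$ there are $K,\varepsilon>0$ with the following property. For every power of two $r\ge2$ and every integer $L_0\ge Kr$, some integer $L\in[L_0,KL_0^{1+a}]$ satisfies*

$$
S(r,L,Kr/L)>\varepsilon. \tag{12}
$$

*Proof.* Suppose that (12) fails throughout the interval. We use small constants $\delta,y_*,\varepsilon$, chosen in this order, a constant $\Lambda$ with $2\ln16/\ln\Lambda\le a$, and finally a large $K\geq36$. Put

$$
L_j=16^jL_0,\qquad w_j=\frac{Kr}{2L_j},\qquad y_0=L_0^2,\qquad y_{j+1}=\max(y_j/\Lambda,\,y_*).
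$$

Let $n\geq1$ be the first index with $y_n=y_*$. Then $L_n\le KL_0^{1+a}$ for $K$ large. We claim that for each $j\le n$ there is a nonrandom $u_j\in[w_j,2w_j]$ with

$$
{\rm Prob}\big(D(L_j,u_j)>y_j\kappa L_j\big)\le\delta . \tag{13}
$$

For $j=0$ this follows from $D(L_0,u)\le9L_0^2$.

Assume (13) for some $j<n$, and write $L=L_j$. Each of the two rings is covered by at most $224$ boxes $z+B_L$, with $|z|=22L$ or $|z|=28L$, respectively. Call the couplings *good* if, at $u_j$, both of the following hold:

- $\phi_V^{\rm lo}(\mathcal N)\ge3/4$;
- in at least one ring, every corresponding translate of $D(L,u_j)$ is at most $y_j\kappa L$.

The two rings involve disjoint sets of couplings. By (13), Lemma 2 and monotonicity in $u$, the couplings fail to be good with probability at most $(224\delta)^2+C\varepsilon\le2\delta/3$.

For good couplings, (M) gives $D_R\le224\,y_j\kappa L$ in that ring. As $2w_{j+1}\le u_j$, (10) and (11) yield

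$$
\int_{w_{j+1}}^{2w_{j+1}}D(L_{j+1},v)\,dv\le C(1+y_j).
$$

By Fubini's theorem, there is $u_{j+1}$ in this interval with

$$
\big[1_{\rm good}\,D(L_{j+1},u_{j+1})\big]\le C(1+y_j)\,\kappa L_{j+1}/K .
$$

By Markov's inequality, the probability that the couplings are good and $D(L_{j+1},u_{j+1})>y_{j+1}\kappa L_{j+1}$ is at most

$$
\frac{C(1+y_j)}{Ky_{j+1}}\le\frac CK\Big(\frac1{y_*}+\Lambda\Big)\le\frac\delta3 .
$$

This proves (13) for $j+1$.

Finally, couple the two measures on $B_{2L_n}=B_{32L_{n-1}}$ at $u_n$. Suppose that the lo configuration satisfies $\mathcal N$ for $L=L_{n-1}$, and that the hi configuration contains the path required in (9) at scale $L_n$. This path then meets at least $\kappa L_n/16$ disagreeing edges in $B_{L_n}$. Lemma 2, (6), (13) and Markov's inequality therefore give

$$
q(L_n)\le\delta+C\varepsilon+Cy_* .
$$

For small $\delta,y_*,\varepsilon$ this contradicts (9). ∎

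We can now prove the theorem. The first step is to show that, exactly at the transition,

$$
\sum_k\sqrt{g_k(0)}=\infty. \tag{14}
$$

Suppose that the sum is finite. Take $K,\varepsilon$ for $a=1$, and fix $r$ so that the terms with $2^k\ge r$ add up to less than $\varepsilon/3$. Let $u=Kr/L$.

By the second bound in (8), the terms of $S(r,L,u)$ with $2^k\le\theta L$ sum to at most $\varepsilon/3+C\theta Kr$. This is below $2\varepsilon/3$ for a small fixed $\theta$. The number of remaining terms is bounded, and each has $2^ku\le128Kr$. Since $g_k(0)\to0$, the first bound in (8) shows that they vanish as $L\to\infty$. Hence $S(r,L,Kr/L)<\varepsilon$ for all large $L$, contradicting the proposition. This proves (14).

If the sum in (i) were finite, (7) would give $\sum_kk^2g_k(0)<\infty$. By the Cauchy–Schwarz inequality, this contradicts (14), and (i) follows.

For (iii), (14) gives infinitely many $k$ with $g_k(0)\ge k^{-3}$. For such $k$ take $t=\sqrt k\,2^{-k}$. Then (8) gives $g_k(-t)\ge e^{-Ck}$, and (7) yields

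$$
\xi(t)\ge\frac{c\,2^k}{k}\ge\frac{c}{t\sqrt{\ln(1/t)}} .
$$

For (ii), let $t$ be small, choose a power of two $r\in[t^{-1/2},2t^{-1/2})$, and put $L_0=\lceil Kr/t\rceil$. Constants may now depend on $a$. The proposition provides $u\in[0,t]$ and $s=2^k$ with

$$
r\le s\le Ct^{-3(1+a)/2},\qquad g_k(u)\ge c/\ln^2(1/t).
$$

By (8), $\ln(1/g_k(-t))\le C\big(\ln(1/t)+s^2t^2\big)$. Inserting this into (7) gives

$$
\frac1{\xi(t)}\le C\Big(\frac{\ln(1/t)}{r}+st^2\Big)\le Ct^{1/2-3a/2}.
$$

As $a>0$ is arbitrary, the theorem is proved. ∎

The simulations of Ref. [13] use a second-moment correlation length. Its infinite-volume form $\xi_2$ diverges as well. Put $\chi=\sum_xG_{\rm P}(x)$ and $M_2=\sum_x|x|^2G_{\rm P}(x)$, and define $\xi_2^2=M_2/\chi$, with $\xi_2=\infty$ if $M_2=\infty$. Being a supremum of continuous functions that decrease with $\Delta$, $G_{\rm P}(x)$ converges to its critical value as $t\downarrow0$. Thus (i) gives $M_2\to\infty$. At least half of $\chi$ comes from $|x|\le\sqrt2\,\xi_2$, so $M_2\le C\xi_2^2(1+\xi_2^2)$. Hence $\xi_2\to\infty$.

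In summary, arbitrarily weak bimodal bond disorder makes the entire transition line of the square-lattice Blume–Capel model critical. The true correlation length diverges and the averaged interface tension vanishes, at least as fast as a power of $t$, and both obey the Harris bound $\nu\ge1$. Equation (14) describes the softening in finite samples. Along a sequence of sizes $L$, system-sized ordered clusters appear with probability at least of order $(\ln L)^{-3}$, even with vacant boundaries. The same holds for system-sized dual clusters with ordered boundaries. The Ising value found in Ref. [13] is thus the smallest that $\nu$ can take.

Several questions remain open. We have obtained no upper bound on $\xi$, and we have not proved that the magnetization is continuous at $\Delta_c$. It would also be desirable to establish (iii) for all small $t$. Our loss there comes from the factor $\kappa=1/(4r)$ in Lemma 2, which treats every cluster smaller than $r$ as a perfect shortcut.
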